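# A one-page proof of the weighted skew Two Families Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott and Wilmer proved a weighted skew version of Bollobás's Two Families Theorem for real subspaces. We give a short, self-contained proof, valid over every field, which exhibits the terms of the inequality as the probabilities of disjoint events for one random permutation. The same events determine when equality holds and give the multipart version of the theorem.

## 1. Introduction

The following is the main theorem of Scott and Wilmer [9, Theorem 4.5], who proved it for $K=\mathbb R$ and noted that their argument works in characteristic zero.

**Theorem 1.** *Let $(A_1,B_1),\dots,(A_m,B_m)$ be pairs of subspaces of a finite-dimensional vector space $V$ over a field $K$. Write $a_i=\dim A_i$ and $b_i=\dim B_i$. Suppose that*

- (i) *$A_i\cap B_i=\{0\}$ for all $i$;*
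- (ii) *$A_i\cap B_j\neq\{0\}$ for all $i<j$;*
- (iii) *$a_1\le\dots\le a_m$ and $b_1\ge\dots\ge b_m$.*

*Then*
$$\sum_{i=1}^m\binom{a_i+b_i}{a_i}^{-1}\le 1.$$

Taking coordinate subspaces gives the corresponding statement for finite sets.

### Previous results

Bollobás [1] proved this inequality for sets, without (iii), when (ii) holds for all $i\ne j$. Katona [4] gave a permutation proof in the style of Lubell [7]. Lovász [6] used exterior algebra to treat subspaces of constant dimensions, and his method needs (ii) only for $i<j$; see also Frankl [2].

The simplest proof of Theorem 1 that I know in the literature is the original one. It follows the normalized dimensions of a sequence of projected subspaces of exterior powers. Besides ordinary general position, it uses:

1. a local LYM inequality for the exterior algebra, derived through initial hypergraphs [9, §2];
2. a generic-rank lemma, which makes all coordinate projections of a given size of a subspace of $\bigwedge^rV$ have the same dimension [9, §3.1];
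3. an inequality for normalized dimension under projection [9, §3.2];
4. a second inequality, comparing wedge products with projections [9, §3.2];
5. an induction with four cases, according to how $(a_i,b_i)$ changes [9, §4.2].

The multipart extension of Wu, Li, Lu and Feng [10] quotes ingredients 1–4 and follows the same inductive scheme.

Other recent work concerns different statements. The weight-invariance arguments of [10, 5] drop (iii), but divide the $i$th term by a further factor $a_i+b_i+1$. Huang and Wang [3] prove the subspace inequality over every field without (iii), but assume (ii) for all $i\ne j$.

### What is new

The proof in Section 2 uses none of ingredients 1–5. It has no induction, case analysis or dimension estimate. For each $i$ and each set $S$ of $a_i+b_i$ coordinates, a minimal choice singles out one $a_i$-subset of $S$. This defines an event of probability exactly $\binom{a_i+b_i}{a_i}^{-1}$. Cancelling one leading term shows that these events are disjoint.

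The wedge-product encoding and general position come from Lovász, and the random permutation from Lubell and Katona. Leading monomials were already used for this problem by Scott and Wilmer. The new idea is the construction of the disjoint events.

Section 3, which is not needed for Theorem 1, gives two by-products. One is the equality case, which I have not seen stated elsewhere. The other is the multipart theorem of [10], over every field.

## 2. Proof of Theorem 1

We may assume that $K$ is infinite, since extending scalars to $K(x)$ preserves the dimensions of subspaces and of their intersections. Fix any $N\ge\max_i(a_i+b_i)$, and write $[N]=\{1,\dots,N\}$.

**Notation.** The exterior algebra of $K^N$ has the standard basis $\{e_T:T\subseteq[N]\}$. The product $e_D\wedge e_T$ is $\pm e_{D\cup T}$ if $D\cap T=\emptyset$, and is $0$ otherwise. Let $\Lambda^a$ be the span of the $e_T$ with $|T|=a$. Say that $T$ *occurs* in $w$ if the coefficient of $e_T$ in $w$ is nonzero.

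Order the subsets $T$ of $[N]$ by the value of $\sum_{t\in T}2^t$. For $S\subseteq[N]$, let $\operatorname{lead}_S(w)$ be the greatest subset of $S$, in this order, that occurs in $w$, if there is one.

**Step 1: general position.** Fix a basis of each $A_i$ and each $B_i$. Given a linear map $\varphi:V\to K^N$, let $\alpha_i\in\Lambda^{a_i}$ and $\beta_i\in\Lambda^{b_i}$ be the wedge products of the images of these bases. A wedge product of dependent vectors is zero, so (ii) gives
$$\alpha_i\wedge\beta_j=0\qquad\text{for } i<j. \tag{1}$$
Choose $\varphi$ so that, for every $i$,
$$\text{every } S\subseteq[N] \text{ of size } a_i+b_i \text{ occurs in } \alpha_i\wedge\beta_i. \tag{2}$$
This is possible because the coefficient of $e_S$ in $\alpha_i\wedge\beta_i$ is a nonzero polynomial in the matrix entries of $\varphi$. Indeed, by (i), some $\varphi$ maps the bases of $A_i$ and $B_i$ together onto $\{e_s:s\in S\}$. Over an infinite field, finitely many nonzero polynomials have a common non-root.

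**Step 2: a minimal choice.** Put
$$W_i=\{w\in\Lambda^{a_i}:\ w\wedge\beta_\ell=\alpha_i\wedge\beta_\ell\ \text{ for all }\ell\ge i\}.$$
This set contains $\alpha_i$. If $w\in W_i$ and $|S|=a_i+b_i$, then $S$ occurs in $w\wedge\beta_i$ by (2). So some subset of $S$ occurs in $w$, and $\operatorname{lead}_S(w)$ exists. We may therefore define
$$M_i(S)=\min_{w\in W_i}\operatorname{lead}_S(w),$$
which is an $a_i$-element subset of $S$.

**Step 3: the events.** Take a uniformly random permutation of $[N]$. Let $L_i$ be the set of its first $a_i$ entries, let $R_i$ be the set of its last $b_i$ entries, and put $S_i=L_i\cup R_i$. Let $E_i$ be the event
$$L_i=M_i(S_i).$$
Given $S_i$, the set $L_i$ is a uniformly random $a_i$-subset of $S_i$. Hence
$$\mathbb P(E_i)=\binom{a_i+b_i}{a_i}^{-1}.$$
It remains to show that these events are pairwise disjoint.

**Step 4: disjointness.** Let $i\le j$ and $D=L_j\setminus L_i$. We first observe that, for every $v$,
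$$\operatorname{lead}_{S_i}(v)=L_i\quad\Longrightarrow\quad\operatorname{lead}_{S_j}(e_D\wedge v)=L_j. \tag{3}$$
The subsets of $S_j$ occurring in $e_D\wedge v$ are exactly the sets $D\cup T$, where $T\subseteq L_i\cup R_j$ occurs in $v$. Here we use $L_i\subseteq L_j$, which holds by (iii). Condition (iii) also gives $R_j\subseteq R_i$, so every such $T$ lies in $S_i$. The greatest such $T$ is therefore $L_i$. Adjoining $D$ preserves the order, so (3) follows.

Now suppose that $E_i$ and $E_j$ both hold, with $i<j$. Choose $v\in W_i$ and $w\in W_j$ with
$$\operatorname{lead}_{S_i}(v)=L_i,\qquad \operatorname{lead}_{S_j}(w)=L_j,$$
and put $u=e_D\wedge v\in\Lambda^{a_j}$. For all $\ell\ge j$, equation (1) gives
$$u\wedge\beta_\ell=e_D\wedge\alpha_i\wedge\beta_\ell=0.$$
Thus $w-cu\in W_j$ for every scalar $c$. By (3), $\operatorname{lead}_{S_j}(u)=L_j=\operatorname{lead}_{S_j}(w)$. Choosing $c$ to cancel the coefficient of $e_{L_j}$, we obtain
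$$\operatorname{lead}_{S_j}(w-cu)<L_j=M_j(S_j),$$
where the left side exists by Step 2. This contradicts the minimality of $M_j(S_j)$. Hence the events are disjoint, and $\sum_i\mathbb P(E_i)\le1$. $\blacksquare$

## 3. Two by-products

### The equality case

**Theorem 2.** *Equality holds in Theorem 1 if and only if there are $a,b$ such that $(a_i,b_i)=(a,b)$ for all $i$ and $m=\binom{a+b}{a}$.*

*Proof.* The only nontrivial assertion is that equality forces $(a_i,b_i)$ to be constant. Suppose that equality holds and $(a_k,b_k)\neq(a_{k+1},b_{k+1})$ for some $k$.

Let $n=\max_i(a_i+b_i)$. By Ramsey's theorem [8], there is $N>2n$ such that, for each $r\le n$, every two-colouring of the $r$-subsets of $[N]$ is constant on the $r$-subsets of some $n$-set. Run Section 2 with this $N$. Since equality holds, every permutation lies in exactly one $E_i$. Colour it red if $i\le k$, and blue otherwise.

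Fix $h\in\{k,k+1\}$. We claim that a permutation is red if and only if there is $v\in\Lambda^{a_h}$ with
$$\operatorname{lead}_{S_h}(v)=L_h\quad\text{and}\quad v\wedge\beta_\ell=0\ \text{ for all }\ell>k. \tag{4}$$

Suppose first that the permutation lies in $E_i$ with $i\le k$. Take $w\in W_i$ with $\operatorname{lead}_{S_i}(w)=L_i$. Then $v=e_{L_h\setminus L_i}\wedge w$ satisfies (4), by (1) and (3).

Suppose instead that it lies in $E_j$ with $j>k$, and that $v$ satisfies (4). Then $u=e_{L_j\setminus L_h}\wedge v$ has $\operatorname{lead}_{S_j}(u)=L_j$ by (3), and $u\wedge\beta_\ell=0$ for all $\ell\ge j$. The cancellation in Step 4 then contradicts the minimality of $M_j(S_j)$. This proves the claim.

The colour is thus determined by $(L_k,R_k)$, and also by $(L_{k+1},R_{k+1})$. So swapping the entries in positions $p$ and $p+1$ can change the colour only if
$$p\in\{a_k,\,N-b_k\}\cap\{a_{k+1},\,N-b_{k+1}\}.$$
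As $N>2n$, this intersection is $\{a_k\}$ if $a_k=a_{k+1}$, is $\{N-b_k\}$ if $b_k=b_{k+1}$, and is empty otherwise. In these three cases put, respectively,
$$X=L_k=L_{k+1},\qquad X=R_k=R_{k+1},\qquad X=\emptyset.$$
The remaining adjacent swaps connect any two permutations with the same $X$, so the colour depends only on $X$. By the choice of $N$, there is an $n$-set $H$ such that all permutations with $X\subseteq H$ have the same colour.

For each $h\in\{k,k+1\}$, choose $S\subseteq H$ of size $a_h+b_h$, and a permutation that begins with $M_h(S)$ and ends with $S\setminus M_h(S)$. This permutation lies in $E_h$ and has $X\subseteq H$. It is red for $h=k$ and blue for $h=k+1$, a contradiction. $\blacksquare$

### The multipart theorem

For $K=\mathbb R$, the next statement is [10, Theorem 1.6].

**Theorem 3.** *For $i\in[m]$ and $s\in[r]$, let $A_{i,s}$ and $B_{i,s}$ be subspaces of a finite-dimensional $K$-vector space $V_s$, of dimensions $a_{i,s}$ and $b_{i,s}$. Suppose that*

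- *$A_{i,s}\cap B_{i,s}=\{0\}$ for all $i$ and $s$;*
- *whenever $i<j$, there is an $s$ with $A_{i,s}\cap B_{j,s}\ne\{0\}$;*
- *$a_{1,s}\le\dots\le a_{m,s}$ and $b_{1,s}\ge\dots\ge b_{m,s}$ for every $s$.*

*Then*
$$\sum_{i=1}^m\prod_{s=1}^r\binom{a_{i,s}+b_{i,s}}{a_{i,s}}^{-1}\le1.$$

*Proof.* Again assume that $K$ is infinite. Put $V=\bigoplus_sV_s$, $A_i=\bigoplus_sA_{i,s}$ and $B_i=\bigoplus_sB_{i,s}$, and use bases that are unions of bases of the summands. Take $N$ large, and partition $[N]$ into blocks $X_1,\dots,X_r$ with $|X_s|\ge\max_i(a_{i,s}+b_{i,s})$.

In Section 2, read the size of a set $T$ as the vector $(|T\cap X_s|)_s$, including in the definition of $\Lambda^a$. Read $a_i$ and $b_i$ as the vectors $(a_{i,s})_s$ and $(b_{i,s})_s$.

In Step 1, allow only maps $\varphi$ that send each $V_s$ into $\operatorname{span}\{e_x:x\in X_s\}$. Equation (1) holds as before. For each $S$ of size $a_i+b_i$, some such map takes the bases of $A_i$ and $B_i$ together onto $\{e_x:x\in S\}$, so (2) can still be arranged. Step 2 is unchanged.

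In Step 3, permute each block uniformly and independently. Let $L_i$ consist of the first $a_{i,s}$ entries of each block $X_s$, and let $R_i$ consist of the last $b_{i,s}$ entries of each block. Then
$$\mathbb P(E_i)=\prod_{s=1}^r\binom{a_{i,s}+b_{i,s}}{a_{i,s}}^{-1}.$$
We still have $L_i\subseteq L_j$ and $R_j\subseteq R_i$ for $i\le j$, so Step 4 applies word for word. $\blacksquare$
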